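\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha_\beta^{(\lambda)}}
\newcommand{\J}{\mathcal J}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Dimension monotonicity for every $\beta$]{Dimension Monotonicity in Laguerre Ensembles for Every $\beta$: An Exact Recurrence and the Sharp Shape Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\al(N)$ be the normalized half moment of the size-$N$ Laguerre
$\beta$-ensemble with shape $\lambda>-1$. For $\beta=1,2,4$ and integer
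$\lambda$, it is the expected average singular value of an $N\times(N+\lambda)$
Gaussian matrix. We prove, for every $\beta>0$, that it decreases in every
dimension if and only if $\lambda\ge(2/\beta-1)(1-\pi/4)$. In particular, the
square mean decreases exactly when $\beta\ge2$. It increases exactly when $\beta$
is below a constant $\beta_0\in(1,4/3)$. All moments of order $0<s<1$ decrease
together if and only if $\lambda\ge\max\{0,1/\beta-1/2\}$. The proofs rest on an
exact identity that extends the unitary dimension recurrence to all $\beta$. It
involves one explicit function, which is convex for $\beta<2$, linear for
$\beta=2$, and concave for $\beta>2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model and the question}
Fix $\beta>0$ and $\lambda>-1$. Throughout the paper,
\[
 \theta=\frac\beta2,\quad Q=1-\theta,\quad M=N+\lambda,\quad
 n=\theta N,\quad a=\theta\lambda,\quad m=\theta M .
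\]
The size-$N$ Laguerre $\beta$-ensemble has density on $(0,\infty)^N$
proportional to
\begin{equation}\label{eq:jpd}
 \prod_{i}x_i^{a+\theta-1}\e^{-x_i}\prod_{i<j}|x_i-x_j|^\beta .
\end{equation}
For $0<s<1$ put
\[
 C_s(N):=\frac1N\,\E\sum_{i=1}^N\Bigl(\frac{x_i}{n}\Bigr)^s,
 \qquad \al(N):=C_{1/2}(N).
\]
If $\beta=1,2,4$ and $\lambda\in\mathbb N_0$, then $\al(N)=N^{-3/2}\E\|X\|_*$,
where $X$ is an $N\times(N+\lambda)$ matrix of independent real, complex or
quaternion Gaussians with $\E|X_{ij}|^2=1$. In all cases $\al(N)\to8/(3\pi)$.

In their work on the little Grothendieck problem, Bandeira, Kennedy and Singer
\cite[Conjecture~8]{BKS} conjectured that the square mean increases with $N$ for
$\beta=1$ and decreases for $\beta=2$. Hutn\'ik proved both statements
\cite{HI,HII}. He also showed that the real mean decreases for all $N$ when
$\lambda\ge1$, and that for large $N$ the direction changes near
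\[
 \ell:=1-\frac\pi4=0.21460\ldots .
\]
These proofs use formulas special to $\beta=1$ and $\beta=2$. We address the
question behind them: \textit{What makes the direction depend on the symmetry
class, and for which $(\beta,\lambda)$ does every added dimension lower the
mean?}

\subsection{The sharp threshold}
Put $\lambda_*(\beta):=(2/\beta-1)\,\ell$.

\begin{theorem}[Sharp shape threshold]\label{thm:main}
Let $\beta>0$ and $\lambda>-1$. Then
\[
 \al(N+1)<\al(N)\quad\text{for every }N\ge1
\]
if and only if $\lambda\ge\lambda_*(\beta)$. Moreover, for every fixed $\lambda$,
\begin{equation}\label{eq:asym}
 \al(N)-\al(N+1)=\frac{2\bigl(\lambda-\lambda_*(\beta)\bigr)}{\pi N^2}+o(N^{-2}).
\end{equation}
\end{theorem}

Thus the asymptotic threshold is valid from $N=1$ on, even at the critical shape,
where the leading term in \eqref{eq:asym} vanishes. For $\beta=1$ the theorem
replaces the condition $\lambda\ge1$ of \cite{HII} by the optimal one,
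$\lambda\ge1-\pi/4$.

\subsection{The square case and the other moments}
At $\lambda=0$ the two halves of the Bandeira--Kennedy--Singer conjecture become
parts of one classification.

\begin{theorem}[Square case]\label{thm:square}
There is a constant $\beta_0\in(1,4/3)$ such that $N\mapsto\alpha_\beta^{(0)}(N)$
is strictly increasing if and only if $\beta<\beta_0$, and strictly decreasing if
and only if $\beta\ge2$. For $\beta_0<\beta<2$ it is not monotone.
\end{theorem}

In particular, the square quaternion mean decreases. The next result concerns all
orders $s\in(0,1)$. The question of general moment order for the orthogonal and
symplectic ensembles is raised in \cite[Section~6]{HI}.

\begin{theorem}[All fractional moments]\label{thm:all}
Let $\beta>0$. The sequence $C_s(N)$ is strictly decreasing in $N$ for every
$s\in(0,1)$ if and only if $\lambda\ge\max\{0,1/\beta-1/2\}$.
\end{theorem}

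\subsection{Idea of the proof and relation to earlier work}
Write $\Delta^2u_N=u_{N+1}-2u_N+u_{N-1}$ and $S_N=\E\sum_ix_i^s$, with $S_0=0$.
For $\beta=2$, Cunden, Mezzadri, O'Connell and Simm \cite{CMOS} found the closed
recurrence
\begin{equation}\label{eq:CMOS}
 \Delta^2S_N=\frac{s(s+1)}{NM}\,S_N .
\end{equation}
It underlies the unitary results of Baslingker--Dan \cite{BD}, Hutn\'ik \cite{HI}
and Abreu--Patil \cite{AP}. The first two of these papers contain the sufficiency
parts of Theorems~\ref{thm:main} and~\ref{thm:all} for $\beta=2$. The orthogonal
case in \cite{HII} is reduced to the unitary one through the explicit one-point
density. Our starting point is a version of \eqref{eq:CMOS} for every $\beta$.

Let $(w_1,\dots,w_N)$ be Dirichlet distributed with all parameters equal to
$\theta$, independently of the $x_i$. For $t>0$ define
\begin{equation}\label{eq:YZ}
 y_i=\frac{x_i}{t+x_i},\qquad Y=\sum_iw_iy_i,\qquad
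 Z=Y-t\partial_tY=\sum_iw_i(2y_i-y_i^2).
\end{equation}
For $0\le u\le1$ let
\begin{equation}\label{eq:f}
 f(u):=\sum_{j\ge1}\frac{(1-\theta)_{j-1}}{j\,(m+1)_{j-1}}\,u^j,
 \qquad
 f'(u)=m\int_0^1\rho^{m-1}(1-u+u\rho)^{\theta-1}\dd\rho .
\end{equation}

\begin{theorem}[Dimension recurrence for every $\beta$]\label{thm:toda}
Let $L_N(t)=\E\sum_i\log(1+x_i/t)$, with $L_0=0$. For all $\beta>0$,
$\lambda>-1$, $N\ge1$ and $t>0$,
\[
 \Delta^2L_N(t)=\frac1M\,\E f(Z).
\]
\end{theorem}

Note that $\E Z=t^2L_N''(t)/N$. For $\beta=2$ we have $f(u)=u$, and a Mellin
transform gives \eqref{eq:CMOS}. The function $f$ is convex for $\beta<2$ and
concave for $\beta>2$, which explains the dependence on the symmetry class. Its
quadratic term produces the constant $1-\pi/4$.

The proof uses the bidiagonal model of Dumitriu and Edelman \cite{DE}, which
turns $Y$ into a continued fraction with gamma coefficients. When the shapes of
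the coefficients are constant or two-periodic, the infinite fraction has a Kummer
law. This is due to Dyson \cite{Dyson} and Letac; see \cite{Forrester}. Here the
shapes decrease linearly, and Lemma~\ref{lem:law} identifies the resulting
correction to the Kummer law. The way we sum the recurrence is taken from
\cite{BD,HI}.

\subsection{Organization}
Section~\ref{sec:rec} proves Theorem~\ref{thm:toda} and derives a formula for the
decrement. Section~\ref{sec:mono} establishes monotonicity on and above the
thresholds. Section~\ref{sec:asym} shows that the thresholds are sharp and treats
the square case. The elementary numerical estimates needed for $\beta<2$ are in
Appendix~\ref{app}.

\section{The dimension recurrence}\label{sec:rec}

\subsection{A continued fraction and its law}
Let $g_{-1},g_0,\dots,g_{2N-1}$ be independent gamma variables of scale one, with
shapes
\[
 \nu_{2i-1}=m-(i-1)\theta,\qquad \nu_{2i}=n-i\theta .
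\]
Let $B$ be lower bidiagonal, with diagonal $\sqrt{g_1},\sqrt{g_3},\dots$ and
subdiagonal $\sqrt{g_2},\sqrt{g_4},\dots$. By \cite[Theorem~3.4]{DE}, the
eigenvalues of $W=BB^T$ have law \eqref{eq:jpd}, and the squared first
coordinates of its unit eigenvectors form an independent Dirichlet vector with
parameters $\theta$. We use this realization of \eqref{eq:YZ}. Starting the
sequence at $g_{-1}$ or at $g_3$ gives the ensemble of size $N+1$ or $N-1$.

Set $U_j=0$ for $j\ge2N$ and $V_{2N-1}=0$, and define recursively
\[
 U_j=\frac{g_j}{t(1+U_{j+1})},\qquad
 V_j=\frac{(1+U_j)U_{j+1}}{1+V_{j+1}},\qquad
 P_j=\prod_{i\ge j}(1+U_i).
\]
Write $U=U_1$ and $V=V_1$. Successive Schur complements give
\begin{equation}\label{eq:schur}
 \det(1+W/t)=P_1,\qquad Y=1-t(t+W)^{-1}_{11}=\frac U{1+U}.
\end{equation}
Logarithmic differentiation of the recursion shows, by downward induction, that
$-t\partial_tU_j=U_j(1+U_j)/(1+U_j+V_j)$. Therefore
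\begin{equation}\label{eq:xi}
 -t\partial_tY=Y\xi,\qquad 1-Z=\frac{(1+V)\,\xi}{1+U},
 \qquad\text{where }\xi:=\frac1{1+U+V}.
\end{equation}

\begin{lemma}[Joint law of $U$ and $V$]\label{lem:law}
The law of $(U,V)$ is proportional to
\begin{equation}\label{eq:law}
 u^{m-1}(1+u)^{-n}\e^{-tu}(1+u+v)^\theta\dd u\,\mu(\mathrm dv).
\end{equation}
Here $\mu=\delta_0$ if $N=1$. If $N\ge2$, then $\mu$ has density
$v^{n-\theta-1}(1+v)^{-m-\theta}\e^{-tv}k(v)$, where $k$ is smooth, increasing
and of polynomial growth.
\end{lemma}

\begin{proof}
We claim that for $p\ge0$, $\varphi\ge0$ and $1\le j\le2N-1$,
\begin{multline}\label{eq:induct}
 \E\bigl[P_{j+1}^p\varphi(U_j,V_j)\bigr]
 =\int_0^\infty\frac{t^{\nu_j}u^{\nu_j-1}\e^{-tu}}{\Gamma(\nu_j)(1+u)^{\nu_{j-1}+p}}\\
 \times\E\Bigl[\bigl\{P_{j+2}(1+u+U_{j+1})\bigr\}^{\theta+p}\varphi(u,U_{j+1})\Bigr]\dd u .
\end{multline}
For $j=2N-1$ this holds because $\nu_{2N-2}=\theta$. Assume it for $j+1$.
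Integrating out $g_j$ turns the left side into
$\E[P_{j+2}^p\tilde\varphi(U_{j+1},V_{j+1})]$, where
\[
 \tilde\varphi(v,v')=(1+v)^{\nu_j+p}\int_0^\infty
 \frac{t^{\nu_j}u^{\nu_j-1}\e^{-tu(1+v)}}{\Gamma(\nu_j)}\,
 \varphi\Bigl(u,\frac{(1+u)v}{1+v'}\Bigr)\dd u .
\]
Apply the induction hypothesis. The powers of $1+v$ cancel, and $v'$ is replaced
by $U_{j+2}$. For fixed $u$ substitute $g=tv(1+u)$. The measure in $v$ becomes
$(1+u)^{-\nu_{j+1}}$ times the law of $g_{j+1}$. Identifying $g$ with $g_{j+1}$,
we have
\[
 \frac{(1+u)v}{1+U_{j+2}}=U_{j+1},\qquad
 P_{j+3}(1+v+U_{j+2})=\frac{P_{j+2}(1+u+U_{j+1})}{1+u}.
\]
Since $\nu_{j+1}+\theta=\nu_{j-1}$, this is \eqref{eq:induct}.

Now use \eqref{eq:induct} with $(j,p)=(1,0)$ and, if $N\ge2$, with
$(j,p)=(2,\theta)$. This gives the lemma with
$k(v)=\E[\{P_4(1+v+U_3)\}^{2\theta}]$.
\end{proof}

\subsection{The second difference}
After conditioning, Theorem~\ref{thm:toda} reduces to a one-dimensional
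integral. Let $\psi$ be the digamma function.

\begin{lemma}[A tilted gamma identity]\label{lem:scalar}
Let $x,b>0$. Let $G$ have density proportional to $g^{m-1}\e^{-g}(g+b)^\theta$,
and let $G'$ be gamma distributed with shape $m+\theta$. Then
\[
 \frac1M\,\E f\Bigl(1-\frac{xb}{(G+x)(G+b)}\Bigr)
 =\E\log\frac G{G+x}+\E\log(x+G')-\psi(m).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:f},
\begin{equation}\label{eq:f1}
 \frac{f(1)}M=\int_0^1\rho^{m-1}\frac{1-\rho^\theta}{1-\rho}\dd\rho
 =\psi(m+\theta)-\psi(m).
\end{equation}
So the two sides agree as $x\downarrow0$, and it suffices to compare their
$x$-derivatives. Put $\mathcal Z=\int_0^\infty g^{m-1}\e^{-g}(g+b)^\theta\dd g$.
Insert the integral for $f'$ and substitute $\eta=\rho g$. The derivative of the
left side, multiplied by $-\mathcal Z$, becomes
\[
 \theta b\iint_{0<\eta<g}\frac{\eta^{m-1}\e^{-g}}{(g+x)^2}
 \Bigl(\eta+b\,\frac{x+\eta}{x+g}\Bigr)^{\theta-1}\dd g\dd\eta .
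\]
After an integration by parts in $g$, this equals
\[
 \mathcal Z\,\E\frac1{x+G}
 -\iint_{0<\eta<g}\frac{\eta^{m-1}\e^{-g}}{x+\eta}
 \Bigl(\eta+b\,\frac{x+\eta}{x+g}\Bigr)^{\theta}\dd g\dd\eta .
\]
In the last integral put $x+g=(x+\eta)(1+w)$, and then use $\eta(1+w)$ as a new
variable. The integral factors as
\[
 \mathcal Z\int_0^\infty\e^{-xw}(1+w)^{-m-\theta}\dd w=\mathcal Z\,\E\frac1{x+G'} .
\]
Hence the derivatives agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toda}]
Put $x=t(1+U_0)$. By \eqref{eq:schur} and the recursion for $U_j$,
\begin{align*}
 L_{N+1}-L_N&=\E\log\bigl[(1+U_{-1})(1+U_0)\bigr]=\E\log\frac{x+g_{-1}}t,\\
 L_N-L_{N-1}&=\E\log\bigl[(1+U_1)(1+U_2)\bigr]=\E\log\frac{g_1}{tY}.
\end{align*}
Thus $\Delta^2L_N=\E\log Y+\E\log(x+g_{-1})-\psi(m)$.

Given $(U,V)=(u,v)$, the variable $U_0$ is gamma distributed with shape $n$ and
rate $t(1+u)$. Its normalization cancels the factor $(1+u)^{-n}$ in
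\eqref{eq:law}. Hence, given $(U_0,V)$, the variable $G=xU$ has the density in
Lemma~\ref{lem:scalar} with $b=x(1+V)$. By \eqref{eq:schur} and \eqref{eq:xi},
\[
 Y=\frac G{G+x},\qquad Z=1-\frac{xb}{(G+x)(G+b)}.
\]
Apply the lemma conditionally and take expectations.
\end{proof}

\subsection{A formula for the decrement}
Fix $s\in(0,1)$. For a possibly random function $X$ of $t$, put
\[
 \av X:=\frac14\int_0^\infty\E X(nz)\,z^{s-1}\dd z,\qquad A_N:=\av Z .
\]
For the functions used below, integration by parts gives
$\av{-t\partial_tX}=s\av X$. We have
\[
 \int_0^\infty\log\Bigl(1+\frac xt\Bigr)t^{s-1}\dd t=\frac{\pi x^s}{s\sin\pi s},
 \qquad A_N=\frac{(1+s)\pi}{4\sin\pi s}\,C_s(N).
\]
In particular, $A_N=\frac{3\pi}8\al(N)$ for $s=1/2$. Theorem~\ref{thm:toda} now
gives
\[
 \Delta^2S_N=\frac{s(s+1)}{NM}\,S_N\,\frac{\av{f(Z)}}{\av Z}.
\]
Define $\varepsilon_N$ by $\Delta^2N^{s+1}=s(s+1)N^{s-1}(1+\varepsilon_N)$, and
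put $D_0=0$ and
\[
 D_N:=[N(N+1)]^{s+1}(A_N-A_{N+1}),\qquad
 \Sigma_N:=(1+\varepsilon_N)A_N-\frac NM\av{f(Z)} .
\]
Since $S_N$ is a constant multiple of $N^{s+1}A_N$, the recurrence reads
\begin{equation}\label{eq:source}
 D_N-D_{N-1}=s(s+1)N^{2s}\,\Sigma_N .
\end{equation}
As in \cite{HI}, we refer to the right side, or to $\Sigma_N$, as the source.

By the binomial theorem, $\varepsilon_N$ is a power series in $N^{-2}$ with
positive coefficients and no constant term. For $s=1/2$ this gives
\begin{equation}\label{eq:eps}
 \frac1{16}<N^2\varepsilon_N\le\varepsilon_1=\frac{8\sqrt2-11}3=0.104569\ldots .
\end{equation}

\subsection{Basic facts about the mean resolvent}
Let $h(t)=\E Y$. This function decreases from $1$ to $0$. It satisfies
$\E Z=h-th'$ and $-th'=\E y_1(1-y_1)\le h(1-h)$. For $z>0$ define
$y,\tau\in(0,1)$ by
\begin{equation}\label{eq:MP}
 z=\frac{(1-y)^2}y,\qquad \tau=\frac{1-y}{1+y}=\sqrt{\frac z{z+4}} .
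\end{equation}

\begin{proposition}[Bounds and limit]\label{prop:basic}
With $\bar y=N^{-1}\sum_iy_i$,
\begin{align}
 th&=(1-h)(m-nh)+Q\,th'+n\operatorname{Var}\bar y,\label{eq:loop}\\
 th&\le(1-h)\bigl(m-(n-\theta)h\bigr).\label{eq:upper}
\end{align}
Moreover, $\av{Z^j}\to I_j:=\frac14\int_0^\infty(1-\tau)^jz^{s-1}\dd z$ as
$N\to\infty$, for every $j\ge1$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:loop} is the standard first loop equation. Integrating
\eqref{eq:jpd} by parts against the vector field $(y_i)_i$ gives
\[
 \E\Bigl[-Q\sum_iy_i(1-y_i)+aN(1-\bar y)+\theta N^2(1-\bar y)^2-tN\bar y\Bigr]=0,
\]
which is \eqref{eq:loop}. Integrating \eqref{eq:law} by parts in $u$ gives
$t\E U=m-nh+\theta\E[U\xi]$. Since $U\xi\le Y$ and $\E U\ge h/(1-h)$, we obtain
\eqref{eq:upper}.

For $t=nz$ the two relations imply $zh=(1-h)^2+O(1/N)$ and
$\operatorname{Var}\bar y=O(1/N)$. Also $\E(Y-\bar y)^2\le1/(n+1)$. Hence
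$Y(nz)\to y$ in probability. Since $Y(nz)$ is convex in $z$, its derivative
converges too, so $Z(nz)\to y-z\partial_zy=1-\tau$. Finally,
$\E Z\le\min\{1,2m/t\}$, so dominated convergence applies.
\end{proof}

We record some values for $s=1/2$. Then
$I_j=\int_0^1(1-\tau)^j(1-\tau^2)^{-3/2}\dd\tau$, so
\begin{equation}\label{eq:I}
 I_1=1,\qquad I_2=2-\frac\pi2=2\ell,\qquad I_3=5-\frac{3\pi}2 .
\end{equation}
Let $t(h)$ be the inverse of $h(t)$, and put $r(h)=\sqrt{t(h)/n}$. For smooth
$\varphi$ with $\varphi(0)=0$,
\begin{equation}\label{eq:layer}
 \av{\varphi(h)}=\frac12\int_0^1\varphi'(h)r(h)\dd h,\qquad
 A_N=\frac32\av h=\frac34\int_0^1r(h)\dd h .
\end{equation}
Let $Z_1=2y_1-y_1^2$. The formula
$\int_0^\infty[1-(1+1/t)^{-k}]t^{-1/2}\dd t=2\sqrt\pi\,\Gamma(k+\frac12)/\Gamma(k)$
shows that $\av{Z_1^j}=p_jA_N$ with absolute constants $p_j$, where
\begin{equation}\label{eq:pj}
 p_2=\frac{13}{24},\qquad p_3=\frac{55}{128},\qquad p_4=\frac{383}{1024}.
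\end{equation}

\section{Finite-dimensional monotonicity}\label{sec:mono}

The condition $\lambda\ge\lambda_*(\beta)$ is the same as $a\ge\ell Q$. We first
treat $a\ge\max\{0,Q/2\}$, where no information about $Z$ is needed. Two strips
remain, one on each side of $\beta=2$.

\subsection{The range common to all moments}

\begin{proposition}[Positive source for every $s$]\label{prop:easy}
If $a\ge\max\{0,Q/2\}$, then $\Sigma_N>0$ for all $N\ge1$ and $s\in(0,1)$.
\end{proposition}

\begin{proof}
It suffices to show that $f(u)\le(M/N)u$. For $\theta\ge1$, concavity gives
$f(u)\le u$. For $\theta<1$, convexity gives $f(u)\le f(1)u$, and by
\eqref{eq:f1},
\[
 \frac{f(1)}M=\int_0^\infty\e^{-(m-Q/2)v}\,\frac{\sinh(\theta v/2)}{\sinh(v/2)}\dd v
 \le\frac\theta{m-Q/2}\le\frac1N .\qedhere
\]
\end{proof}

In the rest of this section, $s=1/2$.

\subsection{The concave regime}
In this subsection $\theta>1$, $k=1-1/\theta$, and $-k\ell\le\lambda<0$. We need
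a lower bound for $\av{Z-f(Z)}$. The first step is a lower bound for $h$.

\begin{lemma}[Lower barrier]\label{lem:barrier}
For $0<h<1$,
\[
 t(h)\ge t_-(h):=\frac{(1-h)(m-nh)}h+(\theta-1)\frac{1-h}{1+h}.
\]
\end{lemma}

\begin{proof}
Put $K=\theta-1$, so that $-K/2\le a<0$ and $n>K$. Then
\begin{align*}
 -ht_-'&=\frac{n(1-h^2)+a}h+\frac{2Kh}{(1+h)^2}
 \ge\frac{1-h}h\Bigl[n(1+h)-\frac{K(1+3h)}{2(1+h)^2}\Bigr]>0,\\
 \frac{1+h}{1-h}\,t_-+ht_-'&=a+K\frac{1+h^2}{(1+h)^2}\ge0 .
\end{align*}
By the first line, $t_-$ has a decreasing inverse $h_-$ on $(0,\infty)$. Put
$\Phi(x)=(1-x)(m-nx)-tx$. The second line says that $Kth_-'\le\Phi(h_-)$, whereas
\eqref{eq:loop} gives $Kth'\ge\Phi(h)$. Wherever $\delta=h_--h$ is positive, it
follows that
\[
 Kt\delta'\le-\bigl(m+n+t-n(h+h_-)\bigr)\delta\le|a|\delta\le K\delta/2 .
\]
Thus $t^{-1/2}\max\{\delta,0\}$ is nonincreasing. It tends to zero as
$t\downarrow0$, because $\delta\le1-h\le t\,\E x_1^{-1}$ and $a+\theta>1$. Hence
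$\delta\le0$.
\end{proof}

\begin{lemma}[Comparison with the limit]\label{lem:cubic}
Let $\Psi=\E Z$. For $0\le c\le1/3$,
\[
 \av{\Psi^2-c\Psi^3}\ge(I_2-cI_3)\Bigl(1-\frac1{32M}\Bigr)A_N .
\]
\end{lemma}

\begin{proof}
Put $\varphi(u)=u^2-cu^3$ and $I=I_2-cI_3$. The function $\varphi$ is convex on
$[0,1]$. Its tangent at $u=2h/(1+h)$ gives
\[
 \varphi(\Psi)\ge\varphi(u)+\varphi'(u)(h-u)-\varphi'(u)\,th' .
\]
Integrate the last term by parts and use \eqref{eq:layer}. The result is
\[
 \av{\varphi(\Psi)}-IA_N\ge\frac12\int_0^1r\,w\dd h,
\]
where
\begin{align*}
 w&=\tfrac32\varphi'(u)-\tfrac12u(1-u)(2-u)\varphi''(u)-\tfrac32I\\
 &=u+3u^2-u^3+c\bigl(\tfrac32u^2-9u^3+3u^4\bigr)-\tfrac32I .
\end{align*}
If $h$ is replaced by its limit $y$, the tangent inequality becomes an equality.
Hence $\int_0^1r_0w\dd h=0$ for $r_0=(1-h)/\sqrt h$.

The function $w$ is increasing. Indeed, its $u$-derivative is affine in $c$, and
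equals $1+6u-3u^2$ at $c=0$ and $(1-u)(1+8u-4u^2)$ at $c=1/3$. Also $w=-3I/2$ at
$h=0$, and $w>0.72-\frac32I_2>0$ at $h=1/4$.

By Lemma~\ref{lem:barrier} and \eqref{eq:upper}, $R_-\le r/r_0\le R_+$, where
\[
 R_-^2=1+\frac{\lambda+kh/(1+h)}{N(1-h)},\qquad
 R_+^2=1+\frac{\lambda+h}{N(1-h)} .
\]
The derivative of $R_-^2$ has the sign of $\lambda+k(1+h^2)/(1+h)^2\ge0$.
Consequently $\int_0^1R_-r_0w\dd h\ge0$ and $R_-\ge\sqrt{M/N}$. The latter bound
gives $A_N\ge\sqrt{M/N}$ and $(R_+-R_-)r_0\le\sqrt h/(2\sqrt{MN})$. Therefore
\[
 \frac12\int_0^1rw\dd h\ge-\frac{3I}4\int_0^{1/4}\frac{\sqrt h\dd h}{2\sqrt{MN}}
 =-\frac I{32\sqrt{MN}}\ge-\frac{IA_N}{32M}.\qedhere
\]
\end{proof}

\begin{proposition}[Positive source for $\beta>2$]\label{prop:concave}
If $\beta>2$ and $\lambda_*(\beta)\le\lambda<0$, then $\Sigma_N>0$ for all
$N\ge1$.
\end{proposition}

\begin{proof}
An integration by parts in \eqref{eq:f} gives, for every $\theta$,
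\begin{equation}\label{eq:fprime}
 f'(u)=1+Qu\int_0^1(1-v)^m(1-uv)^{\theta-2}\dd v .
\end{equation}
Since $(1-v)^u\le1-uv\le1$, it follows that
$1-f'(u)\ge ku/(M+1-k+(2k-1)_+u)$. Integration and Jensen's inequality give
\begin{equation}\label{eq:flower}
 u-f(u)\ge\frac{ku^2}{2(M+1-k+Bu)},\qquad B:=\tfrac23(2k-1)_+ .
\end{equation}
We have to show that
\begin{equation}\label{eq:goal}
 \av{Z-f(Z)}/A_N>1-(M/N)(1+\varepsilon_N).
\end{equation}

\smallskip\noindent\emph{Dimension $N=1$.}
Here $Z=Z_1$ and $M+1-k+B\le2$. The left side of \eqref{eq:goal} is at least
$13k/96>0.135k$. The right side is at most
$k[\ell(1+\varepsilon_1)-\varepsilon_1]<0.133k$.

\smallskip\noindent\emph{Dimensions $N\ge2$.}
By concavity, $\E[Z-f(Z)]\ge\Psi-f(\Psi)$. In \eqref{eq:flower}, replace
$1/(M+1-k+Bu)$ by its tangent at $\bar u=I_3/I_2=0.6701\ldots$. Then apply
Lemma~\ref{lem:cubic} with $c=B/(M+1-k+2B\bar u)$, which is at most $1/3$ because
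$M>1.78$. This yields
\[
 \frac{\av{Z-f(Z)}}{A_N}\ge\frac{k\ell}{M+d}\Bigl(1-\frac1{32M}\Bigr),
 \qquad d:=1-k+B\bar u>2\ell .
\]
The $M$-derivative of this bound exceeds $-1/N$, so it is enough to check
\eqref{eq:goal} at $M=N-k\ell$. There, by \eqref{eq:eps}, it suffices that
\[
 16k\ell\Bigl(d-k\ell+\frac N{32M}\Bigr)<\frac{M(M+d)}{N^2}.
\]
The right side is at least $1-\ell^2/4>0.98$, and $N/(32M)<0.036$. For $k\le1/2$
the left side is at most $16\ell k(1.036-1.214k)<0.76$. For $k\ge1/2$ it is at
most $16\ell k(0.59-0.321k)<0.94$.
\end{proof}

\subsection{The convex regime}
Assume from now until the end of the section that
\begin{equation}\label{eq:strip}
 \theta<1,\qquad \ell Q\le a\le Q/2 .
\end{equation}
We now need an upper bound for $\av{f(Z)-Z}$, so the fluctuations of $Z$ must be
controlled. We prove one bound that is efficient for small $n$ and another for
$n\ge1$. Together they control the partial sums in \eqref{eq:source}.

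\begin{lemma}[Reduction to two moments]\label{lem:series}
For $\theta<1$ and any $\lambda>-1$,
\begin{align}
 \av{f(Z)-Z}&\le\frac Q{m+1}\Bigl[\frac{\av{Z^2}}2
 +\frac{(2-\theta)\av{Z^3}}{3(m+2\theta/3)}\Bigr],\label{eq:two}\\
 \av{f(Z)-Z}&\le\frac{QA_N}{m+1}\Bigl[\frac{p_2}2
 +\frac{(2-\theta)p_3}{3(m+0.04+0.65\theta)}\Bigr].\label{eq:univ}
\end{align}
\end{lemma}

\begin{proof}
Let $X=Z$ or $X=Z_1$, and put $T=1-X$. We have $-t\partial_tX\le2T(1-\sqrt T)$.
This is an equality for $Z_1$, and it follows for $Z$ by concavity. Hence
\[
 \frac{\av{X^j}}{2j}=\av{X^{j-1}(-t\partial_tX)}\le\av{X^j\chi(T)},
 \qquad\chi(T):=\frac{2T}{1+\sqrt T}.
\]
The function $\chi$ is increasing and concave. So $q_j=\av{X^{j+1}}/\av{X^j}$
satisfies $\chi(1-q_j)\ge1/(2j)$. This gives $q_3\le8/9$, $q_4\le0.925$, and
$q_j\le1-1/(4j)$ in general. For $X=Z_1$ we also have $q_3=383/440$ by
\eqref{eq:pj}. Thus
\[
 q_j\le\frac{(j+1)(j-1-\eta)}{j^2},\qquad j\ge3,
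\]
with $\eta=0$ for $X=Z$ and $\eta=0.04$ for $X=Z_1$.

Let $u_j$ be the $j$th term of the series for $\av{f(X)}$, and put
$\varrho=\eta+(2-\eta)\theta/3$. For $j\ge3$ the last bound gives
$(m+j)u_{j+1}\le(j-1-\varrho)u_j$, that is,
\[
 (m+\varrho)u_j\le(m+j-1)u_j-(m+j)u_{j+1}.
\]
Summing, we get $\sum_{j\ge3}u_j\le(m+2)u_3/(m+\varrho)$. For $X=Z$ this is
\eqref{eq:two}. For $X=Z_1$ it gives \eqref{eq:univ}, because
$\E f(Z)\le\E f(Z_1)$ by convexity.
\end{proof}

By \eqref{eq:xi}, $Z=Y(1+\xi)$ and $\av{jY^j\xi}=\av{Y^j}/2$. Since $\xi\le1$,
\begin{equation}\label{eq:split}
 \av{Z^j}\le\av{Y^j(\tfrac32+c_j\xi^2)}\quad(j=2,3),\qquad c_2=1,\quad c_3=4 .
\end{equation}
The next two lemmas bound the factors $\xi^2$ and $Y^j$.

\begin{lemma}[The factor $\xi^2$]\label{lem:stein}
Assume \eqref{eq:strip} and put $C=0.21+0.39\theta$. For $N\ge2$ and $j\ge2$,
\[
 (t+4n+j)\,\E[Y^j\xi^2]\le(t+C)\,\E Y^j .
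\]
\end{lemma}

\begin{proof}
Put $\delta=(U-V)\xi$, so that $|\delta|\le1-\xi$. Let
$\varphi_\pm=(2\pm\delta)\xi^2$. Integrate \eqref{eq:law} by parts in each
variable, and discard the nonnegative term containing $k'$. This gives
\begin{align*}
 t\E[U(1+U)Y^j\varphi_-]&=\E\bigl[Y^j\{(m+j+(a+1)U)\varphi_-
 +U(1+U)(\partial_U+\theta\xi)\varphi_-\}\bigr],\\
 t\E[V(1+V)Y^j\varphi_+]&\ge\E\bigl[Y^j\{(n-\theta+(1-a-2\theta)V)\varphi_+\\
 &\hspace{12em}+V(1+V)(\partial_V+\theta\xi)\varphi_+\}\bigr].
\end{align*}
Add these relations, using $2U\xi=1+\delta-\xi$, $2V\xi=1-\delta-\xi$,
$\partial_U\delta=\xi(1-\delta)$ and $\partial_V\delta=-\xi(1+\delta)$. We obtain
\[
 t\E[Y^j(1-\xi^2)]\ge\E\bigl[Y^j\{(4n+j)\xi^2+(j-2)(1-\delta)\xi^2+R\}\bigr],
\]
where
\[
 R=-\xi\Bigl[\frac{1+\delta^2}2-a\delta+\theta(1-\delta-\delta^2)\Bigr]
 +2(a-\delta)\xi^2+\Bigl(\frac52-\theta\Bigr)\xi^3 .
\]
It remains to prove that $R\ge-C$. Both sides are affine in $(a,\theta)$, and
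the region \eqref{eq:strip} lies in the triangle with vertices $(\frac15,0)$,
$(\frac12,0)$ and $(0,1)$.

For $\theta=0$, the function $R$ is concave in $\delta$. Its values at
$\delta=1-\xi$ and $\delta=\xi-1$ are
\[
 4\xi^3-(1-a)(\xi+\xi^2)\ge-\tfrac{28}{135},\qquad(1+a)(3\xi^2-\xi)\ge-\tfrac18 .
\]
At $(a,\theta)=(0,1)$ we have
$R=\frac\xi2[(1+\delta-2\xi)^2-(2-\xi)^2]\ge-\frac{16}{27}$. Since
$28/135<0.21$ and $16/27<0.6$, the proof is complete.
\end{proof}

Put
\begin{equation}\label{eq:gb}
 \gamma=\min\{\ell Q+\theta,\tfrac25\}\in[\tfrac3{14},\tfrac25],
 \qquad b=1-\tfrac53\gamma .
\end{equation}

\begin{lemma}[The factor $Y^j$]\label{lem:kummer}
Assume \eqref{eq:strip} and $n\ge1$. There are functions $r_i(t)\in(0,1)$ such
that $\E Y^j\le r_1\cdots r_j$ and $t\le T_i(r_i)$, where
\[
 T_i(h)=\frac{(1-h)^2}h\,\kappa_i(h),\qquad
 \kappa_i(h)=m+i-1-bh+(a+\theta-\gamma)\frac h{1-h}.
\]
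\end{lemma}

\begin{proof}
The ratio $(1+u+v)/(1+u)$ is nonincreasing in $u$. By \eqref{eq:law}, $U$ is
therefore stochastically dominated by the Kummer law with density proportional to
$u^{m-1}(1+u)^{\theta-n}\e^{-tu}$. Under that law $\E Y^j=r_1\cdots r_j$. Here
$r=r_i$ is the mean of $u/(1+u)$ for the density proportional to
$u^{p-1}(1+u)^{-q}\e^{-tu}$, with $p=m+i-1$ and $q=n-\theta+i-1$.

For this density $t\E U=p-qr$, and $r'=-\operatorname{Cov}(Y,U)=r-(1-r)\E U$.
Thus
\[
 tr'=\Phi(r),\qquad\Phi(x):=tx-(1-x)(p-qx),
\]
and $\Phi$ is strictly increasing on $[0,1]$ because $p>q>0$.

The function $T_i$ decreases from $\infty$ to $0$. Let $\bar r$ be its inverse.
We have $\Phi(\bar r)=-\bar r(1-\bar r)(\gamma+b(1-\bar r))$. Since $p\ge1$, also
\[
 -h(1-h)\frac{T_i'}{T_i}\le1+h+\frac{bh(1-h)}{p-bh}\le1+(1+b)h .
\]
Hence $t\bar r'\le\Phi(\bar r)$, provided that
$(\gamma+b(1-h))(1+(1+b)h)\le1$. Maximizing the quadratic in $h$, we see that
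this holds if
\[
 \gamma\le2\sqrt{b/(1+b)}-b/(1+b)-b .
\]
The right side is concave in $b$, and the inequality is true at
$(\gamma,b)=(\frac3{14},\frac9{14})$ and $(\frac25,\frac13)$. It is therefore true
for all pairs \eqref{eq:gb}.

Finally, $r-\bar r$ has nonpositive upper limit as $t\to0$ and as $t\to\infty$.
At a positive maximum we would have $\Phi(r)=tr'=t\bar r'\le\Phi(\bar r)$, which
is impossible. So $r\le\bar r$.
\end{proof}

We rescale the source by setting
\[
 \sigma_N=\frac{n\Sigma_N}{\ell Q}=\omega_NA_N-\frac nm\mathcal B_N,\quad
 \omega_N=\frac nm\cdot\frac{a+m\varepsilon_N}{\ell Q},\quad
 \mathcal B_N=\frac{n\av{f(Z)-Z}}{\ell Q}.
\]
Then \eqref{eq:source} reads $D_N-D_{N-1}=c_*\sigma_N$, with
$c_*=3\ell Q/(4\theta)$. Inserting the three lemmas above leaves only explicit
one-dimensional integrals. They are evaluated in Appendix~\ref{app}, with the
following result.

\begin{lemma}[Accumulated source]\label{lem:acc}
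Assume \eqref{eq:strip}. There are real numbers $\rho_N$ and $\delta_0>0$ such
that, for every $N\ge1$, we have $\rho_1+\dots+\rho_N\ge\delta_0$ and
\[
 \sigma_N\ge
 \begin{cases}
 A_N\rho_N&\text{if }A_N\ge1,\\
 (A_N-1)\omega_N+\rho_N&\text{if }A_N\le1 .
 \end{cases}
\]
\end{lemma}

\begin{proposition}[Positive decrement for $\beta<2$]\label{prop:convex}
Under \eqref{eq:strip}, $D_N>0$ for all $N\ge1$.
\end{proposition}

\begin{proof}
Suppose that $A_1,\dots,A_N\ge1$ and, by induction, that $A_1>\dots>A_N$.
Summation by parts gives
\begin{equation}\label{eq:abel}
 D_N\ge c_*\sum_{k\le N}A_k\rho_k\ge c_*\sum_{k\le N}\rho_k>0 .
\end{equation}
So it is enough to prove that $A_N\ge1$ for all $N$.

Suppose instead that $K$ is the first index with $A_K<1$. Put
$R_k=(A_k-1)k^{3/2}$ and $R_0=0$, so that $D_k=R_k(k+1)^{3/2}-R_{k+1}k^{3/2}$.
Since $R_K<0$, we have $R_{K-1}-R_K\ge K^{-3/2}D_{K-1}$. Also
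$c_*\omega_k<\frac34k(1+\varepsilon_k)$. Whenever $A_k\le1$, it follows that
\[
 k^{3/2}\Delta^2R_k=\tfrac34k(1+\varepsilon_k)(A_k-1)-c_*\sigma_k\le-c_*\rho_k .
\]
By induction on $N\ge K$, using \eqref{eq:abel} for $D_{K-1}$ and another
summation by parts,
\[
 R_N-R_{N+1}\ge c_*\sum_{k\le N}\frac{\rho_k}{\max\{k,K\}^{3/2}}
 \ge\frac{c_*\delta_0}{K^{3/2}} .
\]
Thus $R_N$ tends to $-\infty$ at least linearly.

On the other hand, \eqref{eq:loop} gives $th\ge(1-h)(n-(n+1)h)$. With
$h_1=n/(n+1)$, we get $r(h)\ge(h_1-h)/\sqrt h$ for $h\le h_1$. By
\eqref{eq:layer}, $A_N\ge h_1^{3/2}$, and so $R_N\ge-O(\sqrt N)$. This is a
contradiction.
\end{proof}

\section{The transition and its asymptotics}\label{sec:asym}

\subsection{Sharpness of the thresholds}
For $m>1$ the integral in \eqref{eq:fprime} lies between $1/(m+1)$ and
$1/(m+\theta-1)$. Hence $f(u)=u+Qu^2/(2m)+O(u^2/N^2)$ uniformly on $[0,1]$. By
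Proposition~\ref{prop:basic}, for every $s\in(0,1)$,
\[
 N\Sigma_N\longrightarrow\lambda I_1-\frac Q{2\theta}I_2 .
\]
Summing \eqref{eq:source}, we obtain
\begin{equation}\label{eq:limit}
 N^2(A_N-A_{N+1})\longrightarrow
 \frac{s+1}2\Bigl(\lambda I_1-\frac Q{2\theta}I_2\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s=1/2$, equations \eqref{eq:limit} and \eqref{eq:I} give \eqref{eq:asym}.
In particular, the mean is eventually increasing if $\lambda<\lambda_*(\beta)$.
If $\lambda\ge\lambda_*(\beta)$, one of Propositions~\ref{prop:easy},
\ref{prop:concave} and~\ref{prop:convex} applies, and $D_N>0$ for all $N\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Sufficiency follows from Proposition~\ref{prop:easy} and \eqref{eq:source}.
Conversely, if every $C_s$ decreases, then \eqref{eq:limit} forces
$\lambda\ge(1/\beta-1/2)I_2/I_1$ for all $s$. We have $1-\tau\to1$ as $z\to0$,
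and $1-\tau\sim2/z$ as $z\to\infty$. Hence $I_2/I_1$ tends to $1$ as
$s\downarrow0$ and to $0$ as $s\uparrow1$.
\end{proof}

\subsection{The square case}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
By Theorem~\ref{thm:main}, the sequence is decreasing for $\beta\ge2$ and
eventually increasing for $\beta<2$. Let $\theta<1$. For $N=1$ we have $Z=Z_1$,
so
\[
 \frac{\Sigma_1}{A_1}=\varepsilon_1-E(\theta),\qquad
 E(\theta):=\sum_{j\ge2}\frac{(1-\theta)_{j-1}}{j\,(1+\theta)_{j-1}}\,p_j .
\]
The function $E$ is continuous and strictly decreasing. Its first two terms give
$E(1/2)>0.118$, and \eqref{eq:two} gives $E(2/3)<0.089$. Thus
$E(\theta_0)=\varepsilon_1$ for a unique $\theta_0\in(1/2,2/3)$. Put
$\beta_0=2\theta_0$. The first step of the sequence is upward for
$\beta<\beta_0$, zero for $\beta=\beta_0$, and downward for $\beta>\beta_0$.

It remains to show that $\Sigma_N<0$ for $\theta\le2/3$ and $N\ge2$. Keeping only
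the diagonal terms of $Z^2$ gives $\E Z^2\ge\frac{1+\theta}{n+1}\E Z_1^2$. All
terms in \eqref{eq:f} are positive, so
\[
 N^2\frac{\av{f(Z)-Z}}{A_N}\ge\frac{13}{48}\,\frac{1-\theta^2}{(\theta+1/N)^2}
 \ge\frac{13}{48}\cdot\frac{20}{49}>0.11>N^2\varepsilon_N .\qedhere
\]
\end{proof}

\section{Conclusion}

The opposite behaviour of real and complex square matrices comes from the
curvature of one function. The unitary ensemble is the case where $f$ is linear,
and this is why its recurrence closes. For any other $\beta$, the curvature
contributes to the source at the same order as the shape. The two contributions
balance at $\lambda_*(\beta)$, and this balance decides whether the mean
decreases in all dimensions.

For a single order $s\ne1/2$, \eqref{eq:limit} gives the necessary condition
$\lambda\ge(1/\beta-1/2)I_2/I_1$. We have not proved that it is sufficient. Nor
have we counted the changes of direction below the threshold.

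\appendix
\section{Elementary estimates for the convex regime}\label{app}

We prove Lemma~\ref{lem:acc}. Assume \eqref{eq:strip} and put
\[
 \Theta=\theta^2/Q,\qquad \zeta=a-\ell Q\ge0,\qquad
 c=\ell Q+\theta-\gamma=(\ell Q+\theta-\tfrac25)_+ .
\]
Then $c\le0.6\,\theta$. Maximizing $c/\Theta$ over $\theta$ gives
$c\le0.486\,\Theta$.

\subsection{The second and third moments for $n\ge1$}
Let $n\ge1$, so that $N\ge2$. Fix $j\in\{2,3\}$, put $\kappa=n+j/4$, and write
$t=\kappa z$, with $\tau$ as in \eqref{eq:MP}. Set
\[
 w_0=\tfrac32+c_j\tau^2,\qquad w=w_0+\frac{c_jC}{4\kappa},\qquad
 \Omega(z)=\frac14\int_0^zw(z')\frac{\mathrm dz'}{\sqrt{z'}} .
\]
By \eqref{eq:split}, Lemmas~\ref{lem:stein} and~\ref{lem:kummer}, and H\"older's
inequality,
\[
 \av{Z^j}\le\sqrt{\frac\kappa n}\,\prod_{i=1}^j
 \Bigl[\int_0^1jh^{j-1}\,\Omega\bigl(T_i(h)/\kappa\bigr)\dd h\Bigr]^{1/j}.
\]
The function $\Omega$ is concave, because
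$z\partial_zw=c_j\tau^2(1-\tau^2)\le w/2$. We bound it by its tangent at
$z=(1-h)^2/h$, where $\tau=(1-h)/(1+h)$. To state the result, put
\begin{gather*}
 \J_j[\varphi]=\frac j4\int_0^1h^{j-3/2}(1-h)\varphi\dd h,\qquad
 I_j'=\frac14\int_0^1h^{j-3/2}(1+h)w_0\dd h,\\
 \Lambda_j=\ell Q+\frac{j-2}4-bh+\frac{ch+\zeta}{1-h}.
\end{gather*}
Then $\kappa_i(h)-\kappa=\Lambda_j+i-\frac{j+1}2$, and the $i$th bracket is at
most
\[
 \frac{I_j'}\kappa\Bigl[\kappa+\delta_j+\Bigl(i-\frac{j+1}2\Bigr)d_j\Bigr],
\]
where $d_j=\J_j[w]/I_j'$ and
\[
 I_j'\delta_j=\J_j[w_0\Lambda_j]
 +\frac{c_jC}2\Bigl(\J_j[1]+\frac{\J_j[\Lambda_j]}{2\kappa}\Bigr).
\]

\smallskip\noindent\emph{The constants.}
For $k=1,2,3,4$, the integral $\int_0^1h^{k-1/2}\tau^2\dd h$ equals
\[
 3\pi-\tfrac{28}3,\qquad\tfrac{236}{15}-5\pi,\qquad
 7\pi-\tfrac{2308}{105},\qquad\tfrac{8908}{315}-9\pi .
\]
Hence $I_2'=2\ell$ and $I_3'=0.29270\ldots$. The other values, rounded to six
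decimals, are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|ccc}
 j&\J_j[1]&\J_j[h]&\J_j[\frac h{1-h}]&\J_j[w_0]&\J_j[w_0h]&\J_j[\frac{w_0h}{1-h}]\\\hline
 2&2/15&2/35&1/5&0.233037&0.093301&0.312685\\
 3&3/35&1/21&3/14&0.174093&0.086924&0.352017
\end{array}
\]
Inserting $b=1-\frac53(\ell Q+\theta-c)$ gives
\begin{align*}
 \J_2[w_0\Lambda_2]&\le-0.0099+0.0722\theta+0.1572c+0.55\zeta,\\
 \J_3[w_0\Lambda_3]&\le0.0251+0.0765\theta+0.2072c+0.53\zeta .
\end{align*}
The ratio $\J_j[\Lambda_j]/(2\kappa\J_j[1])$ is at most $0.26\theta+\zeta$ for
$j=2$, and at most $0.031+0.417\theta+\zeta$ for $j=3$. Consequently
\begin{align*}
 \delta_2&\le\bar\delta_2:=0.01+0.238\theta+0.195\Theta+3\zeta,\\
 \delta_3&\le\bar\delta_3:=0.213+0.55\theta+0.44\Theta+3\zeta .
\end{align*}

\smallskip\noindent\emph{The geometric mean.}
The table gives $d_2^2/8\ge e_2:=0.036$ and $d_3^2/3\ge e_3:=0.117$. With
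$X=\kappa+\bar\delta_j$, we obtain
\[
 n\av{Z^j}\le I_j'G_j,\qquad G_j:=\sqrt{n/\kappa}\,(X-e_j/X).
\]
Since $\sqrt{n/\kappa}\le1-j/(8\kappa)$, the $X$-derivative of $G_j$ is at most
$1$ on $X\ge\kappa$. We compare with $X=\kappa$ for $j=2$, and with
$X=\kappa+0.213$ for $j=3$. At these points, $\sqrt{n/\kappa}\,e_j/X$ is at least
$0.029/\kappa$ and $0.078/\kappa$, respectively. Using also
$\sqrt{n\kappa}\le n+j/8-j^2/(128\kappa)$, we find
\begin{equation}\label{eq:G}
 G_2\le n+\frac14-\frac{0.06}{n+1/2}+\bar\delta_2,\qquad
 G_3\le n+\frac38-\frac{0.228}{n+3/4}+\bar\delta_3 .
\end{equation}

\subsection{The source for $n\ge1$}
Put $x=n+\ell+0.452\theta\le m+2\theta/3$. Since $2I_3'/(3\ell)<0.91$,
\eqref{eq:two} gives
\[
 (m+1)\mathcal B_N\le G_2+0.91(1-\theta/2)\,G_3/x .
\]
By \eqref{eq:G} and $(n+0.14)(n+0.82)\le(n+\frac34)(n+\ell)$,
\[
 \frac{G_3}x\le1+\frac{0.3734}{n+0.82}+\frac{0.098\theta+0.44\Theta+3\zeta}{n+\ell}.
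\]
As $n+0.82\le1.5(n+\ell)$, the term $0.098\theta/(n+\ell)$ is smaller than
$\frac\theta2\cdot0.3734/(n+0.82)$. Hence
\[
 (m+1)\mathcal B_N\le n+1.17-0.217\theta+\frac{0.28}{n+0.82}
 +\Theta\Bigl(0.195+\frac{0.401}{n+\ell}\Bigr)+6\zeta .
\]
On the other hand, \eqref{eq:eps} gives
\[
 (m+1)\frac{a+m\varepsilon_N}{\ell Q}
 \ge n+1+\ell-\ell\theta+0.291\,\Theta\Bigl(1+\frac1n\Bigr)+9\zeta .
\]
For $n\ge1$, the coefficients of $\theta$, $\Theta$ and $\zeta$ in the second
bound exceed those in the first. Therefore
\begin{equation}\label{eq:large}
 \frac nm\mathcal B_N\le\omega_N+d(n),\qquad
 d(n):=\frac1{n+1}\Bigl(\frac{0.28}{n+0.82}-0.044\Bigr)_+\quad(n\ge1).
\end{equation}

\subsection{The source for small $n$}
Define
\[
 P(v)=1-\frac v{v+1+\ell}\Bigl(1.263+\frac{1.335}{v+1/4}\Bigr),
 \qquad H(v)=\frac{v\,P(v)_+}{v+\ell}.
\]
In partial fractions,
\[
 P(v)=-0.263+\frac{0.3459\ldots}{v+1/4}-\frac{0.1469\ldots}{v+1+\ell}.
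\]
So $P$ is decreasing, with a single zero $v_0\in(0.77,0.78)$. For every $N$,
\eqref{eq:univ} gives
\[
 \frac{\mathcal B_N}{A_N}
 \le\frac n{n+1+\ell Q}\Bigl(1.263+\frac{1.335(1-\theta/2)}{n+(1+\theta)/4}\Bigr)
 \le1-P\Bigl(\frac n{1+\theta}\Bigr).
\]
In the last step the bracket grows by a factor of at least
$1+1.5\theta/(n+1+Q/4)$, and the denominator grows by the smaller factor
$1+(1+2\ell)\theta/(n+1+\ell Q)$. Since $a/m$ increases and $n/m$ decreases with
$a$, we conclude that
\begin{equation}\label{eq:small}
 \frac nm\mathcal B_N\le A_N\Bigl[\omega_N
 -\frac n{n+\ell Q}P\Bigl(\frac n{1+\theta}\Bigr)-\frac{n\varepsilon_N}{\ell Q}\Bigr].
\end{equation}

\subsection{Summing the bounds}
\begin{proof}[Proof of Lemma~\ref{lem:acc}]
Extend $d$ to $(0,1)$ by $d=(-P)_+$, and put
\[
 \rho_N=\begin{cases}
 H\bigl(\frac n{1+\theta}\bigr)+0.487\theta\,\mathbf 1_{\{N=1\}}
 &\text{if }\frac n{1+\theta}<v_0,\\
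 -d(n)&\text{otherwise}.
 \end{cases}
\]
The index $N=1$ belongs to the first case, and $\varepsilon_1/\ell>0.487$. In the
first case, and in the second case with $n<1$, \eqref{eq:small} gives
$0\le\frac nm\mathcal B_N\le A_N(\omega_N-\rho_N)$. In the remaining case
$\rho_N\le0$, and \eqref{eq:large} gives
$\frac nm\mathcal B_N\le\omega_N-\rho_N$. Either inequality implies both asserted
bounds on $\sigma_N$.

The $\rho_N$ are first positive and then nonpositive, so it remains to show that
$\sum_N\rho_N>0$. The function $d$ is nondecreasing on $(0,1)$ and nonincreasing
on $[1,\infty)$, with $d(1)>d(1-)$. The function $H$ is also unimodal: for $u>0$
the equation $H(v)=u$ reduces to a cubic with a negative root, and so has at most
two positive solutions. Evaluating these rational functions and their integrals
gives
\begin{gather*}
 \max H<0.21,\qquad \int_0^\infty H\ge\int_0^{3/4}H=0.0841\ldots,\\
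 \max d<0.055,\qquad \int_0^1d<0.0063,\qquad\int_1^\infty d<0.0512 .
\end{gather*}
For a nonnegative unimodal function, a Riemann sum differs from the integral by
at most the mesh times the maximum. Apply this with mesh $\theta/(1+\theta)$ to
$H$, and with mesh $\theta$ to $d$. We obtain
\begin{align*}
 \theta\sum_{N\ge1}\rho_N
 &\ge0.084(1+\theta)-0.21\theta+0.487\theta^2-0.058-0.055\theta\\
 &=0.026-0.181\theta+0.487\theta^2>0.009 .\qedhere
\end{align*}
\end{proof}

\end{document}
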